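\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Sp{{\mathbb S}^2}
\def\ii{{\bf i}}
\def\jj{{\bf j}}
\def\ep{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
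\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}

\begin{document}

\title[Maxwell eigenvalues and trapped rays]{Weyl formula for Maxwell's equations with dissipative boundary conditions and the volume of the trapped set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_b$ generate the Maxwell semigroup outside an arbitrary smooth obstacle in $\R^3$, with boundary condition $E_{tan}=\gamma(x)\,\nu\wedge H$, $\gamma>0$. Let $N(r)$ count all eigenvalues of $G_b$ in $\{\re z<0,\ |z|\le r\}$, and let $|\cT|$ be the Liouville measure of the set of trapped rays. We prove that $N(r)\le \frac{|\cT|}{6\pi^3}r^3+o(r^3)$ for every smooth $\gamma$, and that equality holds for almost every smooth $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a bounded open set with $C^\infty$ boundary $\Gamma$ and connected exterior $\Omega=\R^3\setminus\bar K$. Fix $R\ge4$ with $\bar K\subset\{|x|<R\}$. Let $\nu$ be the unit normal directed into $\Omega$, and let $\gamma\in C^\infty(\Gamma)$ be strictly positive. We study the problem
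\begin{equation}\label{eq:max}
\begin{aligned}
&\partial_tE=\curl H,\qquad \partial_tH=-\curl E\quad\text{in }\R_t^+\times\Omega,\\
&E_{tan}-\gamma(x)(\nu\wedge H)=0\quad\text{on }\R_t^+\times\Gamma .
\end{aligned}
\end{equation}
It defines a contraction semigroup $e^{tG_b}$ on $\cH=(L^2(\Omega))^6$. Colombini, Petkov and Rauch \cite{CPR1} showed that the spectrum of $G_b$ in $\{\re z<0\}$ is discrete. Each eigenvalue there produces an asymptotically disappearing solution and prevents the wave operators from being complete. We list these eigenvalues $\lambda_j$ according to algebraic multiplicity and put
$$N(r)=\#\{j:\ |\lambda_j|\le r\}.$$

When $\gamma$ omits the value $1$, the same authors \cite{CPR2} confined the $\lambda_j$ to two regions. One is a thin neighborhood of the negative real axis. The other is the neighborhood $|\re z|\le C_\ep(1+|\im z|^{1/2+\ep})$ of the imaginary axis. The first region is well understood. After the case of the ball \cite{CP}, Petkov \cite{P2} proved that it contains
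\begin{equation}\label{eq:pet}
\frac{r^2}{4\pi}\int_\Gamma\bigl(\max\{\gamma,1/\gamma\}^2-1\bigr)\,dS+O(r)
\end{equation}
eigenvalues of modulus at most $r$. For the wave equation with $\gamma>1$ outside a strictly convex obstacle, the analogous formula accounts for all eigenvalues \cite{P1}. These works do not count the eigenvalues in the second region for a general obstacle, and so they leave the order of growth of $N(r)$ undetermined.

We show that this growth is governed by the trapped rays. Let $\cT\subset\Omega\times\Sp$ be the set of points whose reflected ray stays bounded in the future or in the past. Let $|\cT|$ be its measure with respect to $dx\,d\omega$. Our results require no geometric hypothesis on $K$, and $\gamma$ may take the value $1$.

\begin{theorem}\label{thm:1}
For every positive $\gamma\in C^\infty(\Gamma)$ we have, as $r\to\infty$,
\begin{equation}\label{eq:upper}
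N(r)\le\frac{|\cT|}{6\pi^3}\,r^3+o(r^3),\qquad \sum_{|\lambda_j|\le r}|\re\lambda_j|=O(r^3).
\end{equation}
\end{theorem}

The first bound is attained for every obstacle. Let $\varphi_1,\varphi_2,\dots$ be a real orthonormal basis of eigenfunctions of $-\Delta_\Gamma$, ordered by increasing eigenvalue.

\begin{theorem}\label{thm:2}
There is a rapidly decreasing sequence $\ep_l>0$, depending only on $K$, with the following property. Let $\gamma_0\in C^\infty(\Gamma)$ be real, let $t_l$ be independent random variables uniformly distributed in $[-\ep_l,\ep_l]$, and put $\gamma=\gamma_0+\sum_l t_l\varphi_l\in C^\infty(\Gamma)$. Then, almost surely on the event $\{\gamma>0\}$,
\begin{equation}\label{eq:weyl}
N(r)=\frac{|\cT|}{6\pi^3}\,r^3+o(r^3).
\end{equation}
Moreover, for some $c=c(\gamma)>0$, all but $o(r^3)$ of these eigenvalues satisfy $\re\lambda_j\le-c$.
\end{theorem}

Thus \eqref{eq:weyl} holds for almost every positive $\gamma\in C^\infty(\Gamma)$ in the sense of prevalence \cite{HSY}, and in particular for a dense set of $\gamma$. The leading coefficient does not depend on $\gamma$. When $|\cT|>0$ (see the Appendix for an example), the eigenvalues counted in \eqref{eq:pet} are then a vanishing fraction of the spectrum. By \eqref{eq:upper}, all but an arbitrarily small fraction lie in a fixed vertical strip. We also see that $N(r)=o(r^3)$ holds for all $\gamma$ if and only if $|\cT|=0$.

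The closest earlier results concern other non-self-adjoint problems. Stefanov \cite{St} bounded from above, by the measure of the trapped set, the number of resonances polynomially close to the real axis. Weyl laws under small multiplicative random perturbations are due to Sj\"ostrand \cite{Sj1}, \cite{Sj2}, and in almost sure form to Bordeaux Montrieux and Sj\"ostrand \cite{BS}. From these papers we take the idea of using complex symmetry to lift small singular values.

The proof compares two computations of the determinant of the scattering matrix $S$. In Section 2 we write $\det S$ as a quotient of two determinants on $\Gamma$. Their zeros include the points $-\lambda_j$ and the eigenfrequencies of the perfectly conducting cavity $K$. This is in the spirit of inside-outside duality \cite{EP} and of the dissipative Levinson theorem \cite{AFR}. In Section 3 we continue $S$ with uniform bounds across the imaginary axis. In Section 4 Gaussian beams give an upper bound for $|\det S|$ in terms of the total sojourn time of the scattered rays. By Santal\'o's formula this time equals $-4\pi|K|-|\cT|$, where $|K|$ is the volume of $K$. The cavity accounts for $4\pi|K|$, and the eigenvalues $\lambda_j$ must account for the rest.

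The main difficulty is the matching lower bound for $|\det S|$, because a few extremely small singular values could destroy it. Following the beams for logarithmic times, we show that at frequency $k$ only $o(k^2/\log k)$ singular values are small. In Section 5 a perturbation of $\gamma$ lifts all of them to polynomial size. The symmetry argument requires a matrix-valued perturbation, and we reproduce its effect by a rapidly oscillating scalar one. The theorems are proved in Section 6.

\section{Integral equation on the boundary}

We write $u=(E,H)$, $\cM u=(\curl H,-\curl E)$, $s=a+\ii k$ and $\la s\ra=(1+|s|^2)^{1/2}$. The dot product is bilinear. Traces on $\Gamma$ are taken from $\Omega$, $\|\cdot\|_\Gamma$ is the norm of $L^2(\Gamma)$, and $L^2_t$ denotes square integrable tangent fields. Put
$$J=H\wedge\nu,\qquad \cB_\pm u=E_{tan}\pm\gamma J .$$
The operator $G_b$ is $\cM$ acting on the $u\in\cH$ with $\cM u\in\cH$, $u_{tan}\in L^2(\Gamma)$ and $\cB_+u=0$. Changing the sign of $H$ transforms $-G_b$ into the operator $G_-$ defined in the same way with $\cB_-$. If $u\in\cH$, $u_{tan}\in L^2(\Gamma)$ and $(s-\cM)u=F\in\cH$, Green's formula gives
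\begin{equation}\label{eq:en}
a\|u\|^2=\re\int_\Gamma E_{tan}\cdot\bar J+\re\int_\Omega F\cdot\bar u .
\end{equation}

Let $\Phi_s(x)=e^{-s|x|}/(4\pi|x|)$ and $V_sf=\Phi_s*(f\,dS)$. We use the classical jump relations and mapping properties of layer potentials \cite{CK}, and the identity
\begin{equation}\label{eq:stone}
\Phi_{-s}(x)-\Phi_s(x)=\frac{s}{8\pi^2}\int_{\Sp}e^{-sx\cdot\omega}\,d\omega .
\end{equation}

For $\Lambda\ge1$ let $P_\Lambda$ be the spectral projection on $[0,\Lambda^2]$ of the Hodge Laplacian of $\Gamma$, acting on functions or on tangent fields. Its rank is $O(\Lambda^2)$. Put $Q_\Lambda=I-P_\Lambda$. If $v\in L^\infty(\R^3)$ has Fourier transform supported in $|\xi|\le\Lambda/2$, and $b$ stays in a bounded set of smooth functions or tangent fields, then
\begin{equation}\label{eq:band}
\|Q_\Lambda(b\,v|_\Gamma)\|_\Gamma\le C_m\Lambda^{-m}\|v\|_\infty\qquad\text{for all }m .
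\end{equation}
For plane waves with $|\xi|\le2\Lambda/3$ this follows from the semi-classical functional calculus and non-stationary phase. A general $v$ becomes a superposition of such waves, with total mass $O(\Lambda^3\|v\|_\infty)$, after multiplication by a fixed band-limited Schwartz function not vanishing on $\Gamma$.

\begin{lemma}\label{lem:high}
Let $T(s)$ be one of the operators $f\mapsto b\,sV_sf|_\Gamma$ and $f\mapsto b\,\partial_{x_l}(V_s-V_0)f|_\Gamma$, with $b$ smooth. In every half plane $\re s\ge-a_0$ we have $\|T(s)\|\le C\la s\ra^2$ and
$$\|Q_\Lambda T(s)\|_{L^2\to L^2}+\la s\ra\|Q_\Lambda T(s)\|_{H^1\to L^2}\le C\la s\ra/\Lambda,\qquad\Lambda\ge6\la s\ra .$$
\end{lemma}

\begin{proof}
By \eqref{eq:stone} and \eqref{eq:band} we may assume $\re s\ge0$. Put $t=\la s\ra$ and take $\chi\in C_0^\infty(|\xi|<3)$ equal to $1$ for $|\xi|\le2$. Split the convolution kernel by means of $\chi(D/t)$ and $1-\chi(D/t)$. Since $|\Phi_s|\le\Phi_0$, the first part is bounded by $Ct^2$, and \eqref{eq:band} applies to it. The second part is a Fourier multiplier $t^{-1}m(\xi/t)$, with $m$ in a bounded set of symbols of order $-2$. Flattening $\Gamma$ and integrating in the normal frequency, we see that it induces on $\Gamma$ a semi-classical pseudodifferential operator of order $-1$ with parameter $1/t$. Such an operator has norm $O(t)$ from $L^2$ to $H^1$ and norm $O(1)$ on $H^1$. Finally, $\|Q_\Lambda\|_{H^1\to L^2}\le C/\Lambda$.
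\end{proof}

Let $\cX$ be the space of pairs $\jj=(j_0,q)$, where $j_0\in L^2_t(\Gamma)$, $\dive_\Gamma j_0=0$, and $q\in L^2(\Gamma)$ has mean zero on each component of $\Gamma$. Put
$$j=j_0+s\nabla_\Gamma\Delta_\Gamma^{-1}q,\qquad U(s)\jj=(sV_sj-\nabla V_sq,\,-\curl V_sj).$$
Then $(s-\cM)U(s)\jj=(j\,dS,0)$ in $\R^3$. Across $\Gamma$ the field $E_{tan}$ is continuous and $J$ jumps by $j$. Define operators from $\cX$ to $L^2_t(\Gamma)$ by
$$\cC_\pm(s)=\cB_\pm U(s),\qquad \cC^0_\pm\jj=-\nabla_\Gamma V_0q\pm\tfrac12\gamma j_0 .$$
The $\cC_\pm^0$ are isomorphisms. Indeed, $V_0:L^2\to H^1$ is a positive isomorphism, so $q\mapsto\nabla_\Gamma V_0q$ is a bijection onto $\nabla_\Gamma H^1$. By the Lax--Milgram lemma, $L^2_t=\nabla_\Gamma H^1\oplus\gamma\ker\dive_\Gamma$.

Write $\cC_\pm(s)=(I+T_\pm(s))\cC^0_\pm$. The operators $\nabla_\Gamma\Delta_\Gamma^{-1}$ and $j\mapsto\nu\wedge\curl V_0j-j/2$ have order $-1$. Hence Lemma \ref{lem:high} gives, for $\re s$ bounded below and $\Lambda\ge6\la s\ra$,
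\begin{equation}\label{eq:T}
\|T_\pm(s)\|\le C\la s\ra^3,\qquad\|Q_\Lambda T_\pm(s)\|\le C\la s\ra/\Lambda .
\end{equation}
In particular the entire families $T_\pm(s)$ are compact, and the $n$-th largest singular value of $T_\pm(s)$ is at most $C\la s\ra n^{-1/2}$ when $n\ge C\la s\ra^2$.

Fix $a_0\ge2$ and let $r$ be a large parameter. Take $\Lambda=Lr$, with the constant $L\ge100$ so large that $\|Q_\Lambda T_\pm(s)\|\le1/2$ for $\re s\ge-a_0-1$, $|s|\le12r$. We drop the index $\Lambda$. In this region define the holomorphic functions
$$D_\pm(s)=\det\bigl[(I+T_\pm)(I+QT_\pm)^{-1}\bigr]=\det\bigl[I+PT_\pm(I+QT_\pm)^{-1}\bigr].$$
They satisfy $D_\pm(\bar s)=\overline{D_\pm(s)}$. By the theory of Gohberg and Sigal \cite{GS}, the order of $D_\pm$ at $s_1$ equals, for large $m$, the dimension of the space of polynomials $\jj(s)$ modulo $(s-s_1)^m$ such that $\cC_\pm(s)\jj(s)=O((s-s_1)^m)$.

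\begin{lemma}\label{lem:zeros}
For $\re s>0$ the operator $\cC_+(s)$ is invertible and $\|\cC_-(s)\cC_+(s)^{-1}\|\le C$. The zeros of $D_-$ with $\re s>0$ are the points $-\lambda_j$, with the same multiplicities.
\end{lemma}

\begin{proof}
For $u=U(s)\jj$, formula \eqref{eq:en} gives
$$\|\gamma^{-1/2}\cC_+\jj\|_\Gamma^2-\|\gamma^{-1/2}\cC_-\jj\|_\Gamma^2=4a\|u\|^2_{\cH}.$$
If $\cC_+\jj=0$, then $u=0$ in $\Omega$. So $E_{tan}=0$, whence $u=0$ in $K$ and $\jj=0$. This proves the first assertion.

For large $m$, the multiplicity of $s_1$ as an eigenvalue of $G_-$ is the dimension of the space of $D(G_-)$-valued polynomials $u(s)$ modulo $(s-s_1)^m$ with $(s-\cM)u(s)=O((s-s_1)^m)$. The map $\jj(s)\mapsto U(s)\jj(s)$ sends the space attached to $\cC_-$ into this one, and it has the left inverse $u\mapsto\cC_+^{-1}\cB_+u$. This is also a right inverse. Indeed, $v=u-U\cC_+^{-1}\cB_+u$ lies in $D(G_b)$ and $(s-G_b)v=O((s-s_1)^m)$, while $s-G_b$ is invertible.
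\end{proof}

We now introduce the scattering matrix. Let $\Pi_\omega$ be the projection on $\omega^\perp$. For $g\in L^2_t(\Sp)$ and $\jj\in\cX$ put
$$\cE(s)g=\frac{s}{2\pi}\int_{\Sp}e^{-sx\cdot\omega}(g,\omega\wedge g)\,d\omega,\qquad \cF(s)\jj=\frac{s}{4\pi}\Pi_\omega\int_\Gamma e^{sy\cdot\omega}j(y)\,dS_y .$$
For imaginary $s\ne0$ we say that $u$ has \emph{amplitudes} $(g_-,g_+)$ if, in $L^2(\Sp)$ as $\rho\to\infty$,
\begin{align*}
\rho E(\rho\omega)&=e^{s\rho}g_-(-\omega)-e^{-s\rho}g_+(\omega)+o(1),\\
\rho H(\rho\omega)&=-\omega\wedge\bigl(e^{s\rho}g_-(-\omega)+e^{-s\rho}g_+(\omega)\bigr)+o(1).
\end{align*}
If in addition $(s-\cM)u=F$ has compact support, then \eqref{eq:en} is replaced by
\begin{equation}\label{eq:en2}
\|g_+\|^2-\|g_-\|^2=\re\int_\Gamma E_{tan}\cdot\bar J+\re\int_\Omega F\cdot\bar u .
\end{equation}
The field $\cE g+U\jj$ has amplitudes $(g,g-\cF\jj)$, and it satisfies the boundary condition when $\jj=-\cC_+^{-1}\cB_+\cE g$. The scattering matrix is therefore the meromorphic family
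$$S(s)=I+\cF(s)\cC_+(s)^{-1}\cB_+\cE(s).$$
Since $\cF$ and $\cB_+\cE$ are Hilbert--Schmidt, $S-I$ is of trace class. By \eqref{eq:en2}, $\|S(\ii k)\|\le1$.

Let $\tilde U(s)$ be defined as $U(s)$, with $V_{-s}$ in place of $V_s$. Formula \eqref{eq:stone} gives $\tilde U=U+\cE\cF$. Also $\cB_+\tilde U(s)(j_0,q)=-\cC_-(-s)(j_0,-q)$ and $\cC_+^0(j_0,q)=-\cC^0_-(j_0,-q)$. Hence
$$T_-(-s)-T_+(s)=\cB_+\cE\cF(\cC_+^0)^{-1},\qquad\det S(s)=\det\bigl[(I+T_-(-s))(I+T_+(s))^{-1}\bigr].$$
By \eqref{eq:band}, $Q(T_-(-s)-T_+(s))$ has trace norm $O(r^{-1})$ when $|a|\le a_0$ and $|s|\le12r$. In this region we obtain
\begin{equation}\label{eq:detS}
\det S(s)=\bigl(1+O(r^{-1})\bigr)\frac{D_-(-s)}{D_+(s)} .
\end{equation}

Fix a smooth convex domain $\cD$ with $\{\re z>0,|z|<8\}\subset\cD\subset\{\re z>0,|z|<10\}$.

\begin{proposition}\label{prop:jensen}
The number $N(r)$ is finite, and for large $r$
\begin{gather}
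\iint_{r\cD-a_0}\bigl|\log|D_\pm|\bigr|\,da\,dk\le C_{a_0}r^4\log r,\label{eq:L1}\\
\int_{-5r}^{5r}\bigl|\log|\det S(\ii k)|\bigr|\,dk+\sum_{|\lambda_j|\le5r}|\re\lambda_j|\le Cr^3 .\label{eq:bla}
\end{gather}
\end{proposition}

\begin{proof}
Fix $s_0>0$ such that $-s_0$ is not an eigenvalue. The bounds on singular values following \eqref{eq:T} give
\begin{equation}\label{eq:grow}
\log|D_\pm(s)|\le C\la s\ra^2\log r+Cr\la s\ra,\qquad\bigl|\log|D_\pm(s_0)|\bigr|\le Cr .
\end{equation}
For the lower bound at $s_0$ we used $D_\pm^{-1}=\det[I-PT_\pm(I+T_\pm)^{-1}]$. In particular $D_-\not\equiv0$, so $N(r)<\infty$.

Let $\cO$ be $r\cD$ or $r\cD-a_0$, let $f$ be holomorphic near $\bar\cO$, and put
$$M=\bigl|\log|f(s_0)|\bigr|+\int_{\partial\cO}\frac{\log^+|f(\zeta)|}{|\zeta-s_0|^2}\,|d\zeta| .$$
By scaling, the Poisson kernel $p$ and the Green function $G$ of $\cO$ satisfy
$$cr^{-2}\le p(s_0,\zeta)\le C|\zeta-s_0|^{-2},\qquad G(s_0,\zeta)\ge cr^{-2}\dist(\zeta,\partial\cO).$$
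Their integrals over $\cO$ in the first variable are at most $Cr$ and $Cr\dist(\zeta,\partial\cO)$ respectively. We use the Poisson--Jensen formula first at $s_0$, and then integrate it over $\cO$. This yields
\begin{equation}\label{eq:PJ}
\int_{\partial\cO}\bigl|\log|f|\bigr|+\sum_{\zeta\in\cO,\,f(\zeta)=0}\dist(\zeta,\partial\cO)+\frac1r\iint_\cO\bigl|\log|f|\bigr|\le Cr^2M .
\end{equation}
For $f=D_\pm$ we have $M\le Cr\log r$ by \eqref{eq:grow}, and \eqref{eq:L1} follows.

Next take $f=D_-/D_+$ and $\cO=r\cD$. The operators $\hat\cC_\pm=(I+QT_\pm)\cC^0_\pm$ and their inverses are uniformly bounded, and $f=\det(\hat\cC_-^{-1}\cC_-\cC_+^{-1}\hat\cC_+)$. The operator in this determinant is bounded by Lemma \ref{lem:zeros}, and it differs from $I$ by an operator of rank $O(r^2)$. Thus $\log|f|\le Cr^2$ in $\cO$, and $f$ has no poles in $\bar\cO$. On the imaginary axis \eqref{eq:detS} gives $|f|=(1+o(1))|\det S|\le2$. Hence $M\le Cr$, and \eqref{eq:PJ} implies \eqref{eq:bla}.
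\end{proof}

\section{A resonance-free strip}

In this section we allow more general coefficients. We call $\gamma$ \emph{admissible} if it is a bounded measurable field of complex symmetric endomorphisms of the tangent planes with $\re\gamma\ge c>0$. Constants will depend on $\gamma$ only through $c$ and $\|\gamma\|_\infty$. The operator $\cC_+^0$ is still invertible and $\cC_+(s)-\cC_+^0$ is still compact.

\begin{proposition}\label{prop:strip}
There is $c_0>0$ with the following property. If $-c_0\le a\le a_0$, $|k|\ge2$ and $u=\cE(s)g+U(s)\jj$, then
\begin{equation}\label{eq:apriori}
\|u\|_\Gamma+\|g-\cF(s)\jj\|\le C_{a_0}\bigl(\|g\|+\|\cB_+u\|_\Gamma\bigr).
\end{equation}
For $a=0$ the same bound holds for $\|\la x\ra^{-3/2}u\|_{L^2(\Omega)}$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We show that
\begin{equation}\label{eq:nor}
\|u\|_\Gamma\le C(\|u_{tan}\|_\Gamma+\|g\|).
\end{equation}
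Let $E^{in}$ be the electric part of $\cE g$, and put $E_{nor}=E\cdot\nu$. The Stratton--Chu formula reads
$$E=E^{in}+sV_sJ+\curl V_s(\nu\wedge E)-\nabla V_sE_{nor}\quad\text{in }\Omega .$$
Taking the normal trace, we get
$$\tfrac12E_{nor}=E^{in}_{nor}+\nu\cdot\curl V_0(\nu\wedge E)+T'(s)(u|_\Gamma).$$
Here $T'(s)$ is a sum of operators from Lemma \ref{lem:high} and of a fixed operator of order $-1$. For $\Lambda=L\la s\ra$, $L\ge6$, it follows that
$$\|Q_\Lambda E_{nor}\|_\Gamma\le C\bigl(\|g\|+\|u_{tan}\|_\Gamma+L^{-1}\|u\|_\Gamma\bigr).$$
Since $sE_{nor}=\dive_\Gamma J$, we also have $\|P_\Lambda E_{nor}\|_\Gamma\le CL\|J\|_\Gamma$. The same argument applies to the solution $(H,-E)$. Choosing $L$ large gives \eqref{eq:nor}.

{\bf Step 2.} Let $R_0(s)=(s+\cM-s^{-1}\nabla\dive)\Phi_s*$ be the free resolvent, where $\dive$ acts on $E$ and $H$ separately. Let $B=\{|x|<2R\}$. For $a$ bounded and $|k|\ge1$, the standard free estimates (see \cite[Section 3.1]{DZ}) show that the operators
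$$R_0(s):L^2(B)\to L^2(B),\qquad\cE(s):L^2_t(\Sp)\to L^2(B)$$
are uniformly bounded. By duality, so is the map sending $F\in L^2(B)$ to the far field of $R_0(s)F$. By Cauchy's inequality, so are the $s$-derivatives for $|k|\ge2$.

Take $\chi\in C_0^\infty(B)$ equal to $1$ for $|x|\le R$, and put
$$\cN=\|u\|_{L^2(\Omega\cap B)}+\|g\|,\qquad d=\|g\|+\|\cB_+u\|_\Gamma .$$
We have $(1-\chi)U\jj=R_0(s)F$, where $F=[\cM,\chi]U\jj$ and $\|F\|\le C\cN$. Thus $\|\cF\jj\|\le C\cN$. In view of \eqref{eq:nor} it suffices to prove $\cN+\|u_{tan}\|_\Gamma\le Cd$. For $a\ge c_0$, with any fixed $c_0>0$, this follows from \eqref{eq:en} applied to $\chi\cE g+U\jj$.

{\bf Step 3.} For $|a|\le1$ we compare $u$ with a field of real frequency. Put
$$w=(\cE(\ii k)-\cE(s))g+(R_0(\ii k)-R_0(s))F,\qquad\tilde u=u+(1-\chi)w .$$
Then $\tilde u=u$ near $\Gamma$. Outside $B$ we have $\tilde u=\cE(\ii k)g+R_0(\ii k)F$, so $\tilde u$ has amplitudes $(g,\tilde g)$ for some $\tilde g$. Moreover,
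$$\|w\|_{L^2(B)}\le C|a|\cN,\quad(\ii k-\cM)w=a(\cE(s)g+R_0(s)F),\quad\dive w=-\frac{a}{\ii k}\nabla\chi\cdot U\jj .$$
Hence $\tilde F=(\ii k-\cM)\tilde u$ and $\dive\tilde u$ are supported in $B$ and have norm $O(|a|\cN)$. From \eqref{eq:en2} and \eqref{eq:nor} we deduce
\begin{equation}\label{eq:step}
\|\tilde g\|^2+\|u\|_\Gamma^2\le C(d^2+|a|\cN^2).
\end{equation}
The Maxwell stress tensor $\Theta=\frac12|\tilde u|^2I-\re(\tilde E\otimes\bar{\tilde E}+\tilde H\otimes\bar{\tilde H})$ satisfies
$$|\dive\Theta|\le C|\tilde u|\,(|\tilde F|+|\dive\tilde u|).$$
If $\tilde u_\rho$ and $\tilde u_\perp$ are the radial and angular parts of $\tilde u$, then
$$\Theta:\nabla\frac{x}{\la x\ra}=\frac{|\tilde u_\perp|^2-|\tilde u_\rho|^2}{2\la x\ra^3}+\frac{|\tilde u_\rho|^2}{\la x\ra}\ge\frac{|\tilde u|^2}{2\la x\ra^3}.$$
As in Morawetz's method, we integrate $\dive(\Theta x/\la x\ra)$ over $\Omega$. The terms on $\Gamma$ and at infinity are controlled by \eqref{eq:step}, so $\|\la x\ra^{-3/2}\tilde u\|^2\le C(d^2+|a|\cN^2)$. Therefore $\cN^2\le C(d^2+|a|\cN^2)$. For $|a|\le c_0$ with $c_0$ small, the last term is absorbed. When $a=0$ we have $\tilde u=u$, which gives the weighted bound.
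\end{proof}

The operator $\cM$ in $K$ with boundary condition $E_{tan}=0$ is skew-adjoint. Let $\pm\ii k_j$, $k_j>0$, be its non-zero eigenvalues, repeated according to multiplicity. Weyl's law \cite{W}, \cite{BiS} states that
\begin{equation}\label{eq:cav}
\#\{j:\ k_j\le r\}=\frac{|K|}{3\pi^2}\,r^3+o(r^3).
\end{equation}
We call $k\ge2$ \emph{regular} if it is not one of the $k_j$.

\begin{lemma}\label{lem:cav}
In the region $a\ge-c_0$, $k\ge2$, the operator $\cC_+(s)$ is invertible except at the points $\ii k_j$. If $\gamma$ is a smooth positive function, then $D_+$ vanishes at these points with exactly their multiplicity, and $D_-$ with at least their multiplicity.
\end{lemma}

\begin{proof}
If $\cC_+(s)\jj=0$, the exterior trace of $U(s)\jj$ vanishes by \eqref{eq:apriori}. So $U(s)\jj|_K$ is an eigenfunction of the cavity, and it vanishes only if $\jj=0$. Conversely, such an eigenfunction extended by zero has the form $U(s)\jj$, and then $\cC_\pm(s)\jj=0$.

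Suppose finally that $\cC_+(s)\jj(s)=O((s-s_1)^2)$. By \eqref{eq:apriori} the field $u(s)=U(s)\jj(s)$ has $E_{tan}=O((s-s_1)^2)$. Thus $u(s_1)$, $u'(s_1)$ form a Jordan chain for a skew-adjoint operator, which forces $\jj(s_1)=0$.
\end{proof}

By \eqref{eq:apriori}, $S(s)$ is holomorphic and uniformly bounded for $-c_0\le a\le a_0$, $k\ge2$. Applying \eqref{eq:apriori} to the scattered field alone gives, in the same region,
\begin{equation}\label{eq:miss}
\|(S(s)-I)g\|\le C\|\cE(s)g\|_\Gamma .
\end{equation}

Now let $s=\ii k$ with $k$ regular, and write $S_\gamma=S(\ii k)$. Let $\cJ_\gamma g$ be the trace $J$ of the solution with amplitudes $(g,S_\gamma g)$. Then $\|\cJ_\gamma\|\le C$. As in \eqref{eq:miss}, $\|\cJ_\gamma g\|_\Gamma\le C\|\cE g\|_\Gamma$. Together with \eqref{eq:en2} this gives
\begin{equation}\label{eq:J}
\|\cJ_\gamma\|_{HS}\le Ck,\qquad I-S_\gamma^*S_\gamma=\cJ_\gamma^*(\re\gamma)\cJ_\gamma .
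\end{equation}

We take transposes with respect to the bilinear forms $[g,g']=\int_{\Sp}g(\omega)\cdot g'(-\omega)\,d\omega$ and $\int_\Gamma f\cdot f'$. Let $(E',H')$ be the solution with amplitudes $(g',S_\gamma g')$. Let $u$ be any field with amplitudes $(g_-,g_+)$ and $u_{tan}\in L^2(\Gamma)$, and put $(s-\cM)u=(F_1,F_2)$. Integrating $\dive(E\wedge H'-E'\wedge H)$, we find
$$2[g_+,g']-2[g_-,S_\gamma g']=\int_\Gamma\cB_+u\cdot\cJ_\gamma g'+\int_\Omega(F_2\cdot H'-F_1\cdot E').$$
For exact solutions $u$ this shows that $S_\gamma^t=S_\gamma$. For general $u$, Proposition \ref{prop:strip} then yields
\begin{equation}\label{eq:approx}
\|g_+-S_\gamma g_-\|\le C\|\cB_+u\|_\Gamma+C\|\la x\ra^{3/2}(s-\cM)u\|_{L^2(\Omega)} .
\end{equation}
Taking for $u$ a solution with another admissible coefficient $\gamma'$, we obtain
\begin{equation}\label{eq:pert}
S_{\gamma'}-S_\gamma=\tfrac12\cJ_\gamma^t(\gamma-\gamma')\cJ_{\gamma'},\qquad\|S_{\gamma'}-S_\gamma\|_{\tr}\le Ck^2\|\gamma'-\gamma\|_\infty .
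\end{equation}
Since $\cC_+$ and $\cB_+$ are affine in $\gamma$, the trace class operator $S_\gamma-I$ is holomorphic in $\gamma$.

\section{Scattering of Gaussian beams}

From now on $\cG$ denotes a set of real smooth functions on $\Gamma$ that is bounded in $C^2$ and bounded below by a positive constant. In this section $\gamma\in\cG$.

Let $Z=\{(\omega,y):\omega\in\Sp,\ y\perp\omega\}$ be the space of oriented lines, with measure $dz=d\omega\,dy$. Let $\Sigma=\{(x,\omega)\in\Gamma\times\Sp:\cos\theta:=\omega\cdot\nu>0\}$, with measure $d\mu=\cos\theta\,dS\,d\omega$. We recall some facts on billiards (see \cite{Sto}). For almost every $z=(\omega_0,y_0)$, the ray arriving along $z$ has finitely many reflection points $x_1,\dots,x_n$ and no tangencies. It follows lines $z_j=(\omega_j,y_j)$, $0\le j\le n=n(z)$. The maps $z\mapsto(x_j,\omega_j)\in\Sigma$ preserve measure and have disjoint images. In particular $n\in L^1(Z)$. The map $z\mapsto z_n$ also preserves measure.

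The sojourn time is
$$\tau(z)=x_1\cdot\omega_0+\sum_{j=1}^{n-1}|x_{j+1}-x_j|-x_n\cdot\omega_n ,$$
with $\tau=0$ if $n=0$. For $|y_0|<R$, the length of the ray inside $\{|x|<R\}$ is $\tau+\sqrt{R^2-|y_0|^2}+\sqrt{R^2-|y_n|^2}$. By Santal\'o's formula in the form \cite[Corollary 1.3]{Sto}, the integral of this length is $4\pi|\Omega\cap\{|x|<R\}|-|\cT|$. Hence
\begin{equation}\label{eq:sant}
\int_Z\tau\,dz=-4\pi|K|-|\cT| .
\end{equation}

Let $\sigma_j$ be the mirror symmetry in the tangent plane at $x_j$. Write a polarization $p\perp\omega_{j-1}$ as $p'+p''$, with $p'$ orthogonal and $p''$ parallel to the plane of incidence. The Fresnel matrix is
$$\cR_jp=\sigma_j(r'p'+r''p''),\qquad r'=\frac{\gamma\cos\theta-1}{\gamma\cos\theta+1},\quad r''=\frac{\gamma-\cos\theta}{\gamma+\cos\theta}.$$
A direct computation shows that at $x_j$
\begin{equation}\label{eq:fres}
\cB_+\bigl[(p,\omega_{j-1}\wedge p)+(\cR_jp,\omega_j\wedge\cR_jp)\bigr]=0 .
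\end{equation}
The Fresnel matrix of the reversed ray is $\cR_j^t$. Put
$$\cR(z)=\cR_n\cdots\cR_1,\qquad\cA(\gamma)=\int_Z\log|\det\cR(z)|\,dz .$$
The function $\log|r'r''|$ has only logarithmic singularities in $\cos\theta$. So it is bounded in $L^2(\mu)$ for $\gamma\in\cG$, and $\cA$ is bounded and uniformly continuous on $\cG$ for the supremum norm.

Let $\delta(z)$ be the minimum of $1/2$ and of the distance from $z$ to the set of lines tangent to $\Gamma$. The complexity of a ray will be measured by
$$W(z)=\sum_{j=0}^n\log\frac1{\delta(z_j)}+\bigl|\log|\det\cR(z)|\bigr| .$$
Note that $n\le W/\log2$, and that $|\cos\theta|\ge c\,\delta(z)$ wherever the line $z$ meets $\Gamma$.

\begin{lemma}\label{lem:W}
There is a non-increasing function $\beta(k)\ge(\log k)^{-1/2}$, tending to $0$ and depending only on $K$, such that for every $\ep>0$, uniformly in $\gamma\in\cG$,
$$|\{z:\ W(z)>\ep\log k\}|=o\bigl(\beta(k)/\log k\bigr).$$
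\end{lemma}

\begin{proof}
The tangent lines are a smooth image of a compact $3$-manifold in the $4$-manifold $Z$. Hence $|\{\delta<t\}|\le Ct$ for $t\le1/2$, which takes care of the term $j=0$. A line meets $\Gamma$ at most $C/\eta$ times with $|\cos\theta|\ge\eta$. Regarding $\delta$ as a function on $\Sigma$, we get $\mu\{\delta<t\}\le C(\eta^2+t/\eta)$. The choice $\eta=t^{1/3}$ shows that $\log\delta\in L^2(\mu)$.

The remaining part of $W$ is therefore $W'=\sum_{j=1}^nw(x_j,\omega_j)$, with $w$ bounded in $L^2(\mu)$. By the Cauchy--Schwarz inequality, for measurable $Z'\subset Z$,
$$\int_{Z'}W'\,dz\le C\Bigl(\int_{Z'}n\,dz\Bigr)^{1/2}.$$
Take $Z'=\{W'>\frac\ep2\log k\}$. A first application gives $|Z'|\le C/\log k$. Let $\eta(k)$ be the supremum of the integrals of $n$ over sets of measure at most $(\log k)^{-1/2}$. It tends to $0$ because $n\in L^1$. A second application gives $|Z'|\le C\eta(k)^{1/2}/\log k$. We take $\beta=\eta^{1/4}+(\log k)^{-1/2}$.
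\end{proof}

We use Gaussian beams (see \cite{Ra}), choosing on each segment an exact free solution. Fix a smooth $\chi$ equal to $1$ near $1$ and supported in $(1/2,\infty)$. Let $A$ be a complex symmetric matrix on $\omega_0^\perp$ with $\re A>0$, let $p\perp\omega_0$, and put $\eta=\Pi_{\omega_0}\omega$. Define
$$g_s[x_0,\omega_0,A,p](\omega)=(k/\pi)^{1/2}(\det\re A)^{1/4}\chi(\omega\cdot\omega_0)\,e^{sx_0\cdot\omega-\frac k2A\eta\cdot\eta}\,\Pi_\omega p .$$

\begin{lemma}\label{lem:beam}
For almost every $z$ with $|y_0|\le R+1$ there are a matrix $A_n$ and a number $c_n$ of modulus one with the following property. Let $p\perp\omega_0$ be a real unit vector. Put $x_0=y_0$ and
$$g_0(s)=g_s[x_0,\omega_0,I,p],\qquad g_n(s)=c_ne^{-s(\tau(z)+x_n\cdot\omega_n)}g_s[x_n,\omega_n,A_n,\cR p].$$
Then for $k\ge3$ and imaginary $s$ with $|s-\ii k|\le1$,
$$\|S(s)g_0-g_n\|+\|S(s)^*g_n-g_s[x_0,\omega_0,I,\cR^t\cR p]\|\le Ce^{CW(z)}k^{-1/2}.$$
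\end{lemma}

\begin{proof}
By continuity we may assume that $\im s$ is regular. Let $b=\|A\|+\|(\re A)^{-1}\|$ and $|p|\le1$. Write $x=x_0+y+t\omega_0$, with $y\perp\omega_0$ and $|t|\le5R$. We claim that, with $M=(A-\ii t)^{-1}$,
\begin{equation}\label{eq:beam}
\begin{aligned}
\cE(s)g_s[x_0,\omega_0,A,p]={}&c\,(k/\pi)^{1/2}(\det\re M)^{1/4}e^{-st-\frac k2My\cdot y}(p,\omega_0\wedge p)\\
&+O\bigl(b^C\la\sqrt k\,y\ra^{-6}\bigr),
\end{aligned}
\end{equation}
where $c=c(A,t)$ is smooth and $|c|=1$. To see this, substitute $\eta=\zeta/\sqrt k$ in the integral. Apart from the factor $\sqrt k\,e^{-st}$, it becomes a Fourier transform in $\zeta$, evaluated at $(s/\ii k)\sqrt k\,y$. By Taylor's formula, the function transformed differs from a multiple of $e^{-(A-\ii t)\zeta\cdot\zeta/2}(p,\omega_0\wedge p)$ by $O(b^Ck^{-1/2})$ in $W^{6,1}$. We compute the Gaussian integral and use $\det\re M=|\det M|^2\det\re A$. This gives \eqref{eq:beam}.

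If $n=0$, then $|y|\ge\delta(z)$ on $\Gamma$, and the first estimate follows from \eqref{eq:miss}. Let $n\ge1$. On $z_j$ we place the beam
$$u_j=c_je^{-s\ell_j}\cE(s)g_s[x_j,\omega_j,A_j,\cR_j\cdots\cR_1p].$$
Here $\ell_j$ is the signed length of the ray from $x_0$ to $x_j$, $c_0=1$ and $A_0=I$. We choose $A_j$ and $c_j$ inductively. Near $x_j$ the surface is given by
$$x-x_j=\xi+\tfrac12\mathrm{II}(\xi,\xi)\nu+O(|\xi|^3),\qquad\xi\in T_{x_j}\Gamma .$$
On it $(\omega_j-\omega_{j-1})\cdot(x-x_j)=\cos\theta_j\,\mathrm{II}(\xi,\xi)+O(|\xi|^3)$. The transverse coordinates of the two beams are $y=\Pi_{\omega_{j-1}}\xi+O(|\xi|^2)$ and $\sigma_jy+O(|\xi|^2)$. Define the real symmetric matrix $N_j$ by
$$N_j\Pi_{\omega_{j-1}}\xi\cdot\Pi_{\omega_{j-1}}\xi=2\cos\theta_j\,\mathrm{II}(\xi,\xi),\qquad\text{so that }\|N_j\|\le C/\cos\theta_j .$$
If $M$ is the matrix in \eqref{eq:beam} for $u_{j-1}$ at $x_j$, put $A_j^{-1}=\sigma_j(M-\ii N_j)\sigma_j$. Since $\det\re M$ is unchanged, we can choose $|c_j|=1$ so that the scalar factors in \eqref{eq:beam} for $u_{j-1}$ and $u_j$ agree at $x_j$.

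To control the matrices, write $M=XY^{-1}$, starting from $X=Y=I$. Free propagation replaces $Y$ by $Y-\ii tX$. A reflection replaces $X$ by $X-\ii N_jY$, up to the isometry $\sigma_j$. Both operations preserve $Y^*X+X^*Y=2I$. Hence $\|X^{-1}\|\le\|Y\|$ and $\re(M^{-1})=(XX^*)^{-1}$. Each step multiplies $\|X\|+\|Y\|$ by at most $C/\cos\theta_j$. Therefore $b\le e^{CW}$ for all the beams.

On $\Gamma$ near $x_j$, the exponents of $u_{j-1}$ and $u_j$ differ by $O(e^{CW}(k|\xi|^3+|\xi|^2))$. Both have real part at most $-ke^{-CW}|\xi|^2$. The remaining factors satisfy the boundary condition at $\xi=0$ by \eqref{eq:fres}. Consequently,
\begin{equation}\label{eq:match}
|\cB_+(u_{j-1}+u_j)|\le Ce^{CW}\la\sqrt k\,\xi\ra^{-6}\qquad\text{for }|\xi|\le e^{-CW}.
\end{equation}
The right hand side has $L^2$ norm $O(e^{CW}k^{-1/2})$.

It remains to cut off the beams. Let $\varrho=e^{-C'W}$ with $C'$ large. By the definition of $\delta$, the tube of radius $\varrho$ around $z_j$ meets $\Gamma$ in disjoint graphs over its cross section, with slopes $O(1/\delta(z_j))$. Consider the component of its intersection with $\bar\Omega$ that contains the $j$-th segment. Let $\chi_j$ be a transverse cutoff on this component, equal to $1$ for $|y|\le\varrho/2$, and extended by zero.

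Take $\zeta\in C_0^\infty(|x|<3R)$ equal to $1$ for $|x|\le2R$. Take a smooth $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Replace the first and last cutoffs by
$$\zeta\chi_0+(1-\zeta)\vartheta(-x\cdot\omega_0),\qquad\zeta\chi_n+(1-\zeta)\vartheta(x\cdot\omega_n).$$
Then $u=\sum\chi_ju_j$ has amplitudes exactly $(g_0,g_n)$. On the support of $\nabla\chi_j$ we have $|t|\le5R$ and $|y|\ge c\varrho\la x\ra$. On $\Gamma$, the support of $\chi_j$ consists of small patches around the ends of the segment. In such a patch $|y|\ge c\varrho\,\delta(z_j)$ wherever one of the two relevant cutoffs differs from $1$. By \eqref{eq:beam} and \eqref{eq:match}, the right hand side of \eqref{eq:approx} is $O(e^{CW}k^{-1/2})$. This proves the first estimate.

Let $\cI g(\omega)=\overline{g(-\omega)}$. The symmetry of $S$ means that $S^*=\cI S\cI$. If $\cE g=(E,H)$, then $\cE\cI g=(-\bar E,\bar H)$. So $\cI$ turns our beams into beams along the reversed ray, whose scalar factors still match. We give the beam on $z_n$ the polarization $\cR p$ and transport it by the matrices $\cR_j^t$. The preceding argument then gives the second estimate.
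\end{proof}

Let $\sigma_1(k)\le\sigma_2(k)\le\dots\le1$ now denote the singular values of $S(\ii k)$. Let $m=m(k)$ be the integer part of $\beta(k)k^2/\log k$.

\begin{proposition}\label{prop:class}
{\rm(a)} For every fixed $a>-c_0$, as $k\to+\infty$,
$$\log|\det S(a+\ii k)|\le\frac{k^2}{4\pi^2}\Bigl(\cA(\gamma)+2a\bigl(4\pi|K|+|\cT|\bigr)+o(1)\Bigr).$$
{\rm(b)} Uniformly in $\gamma\in\cG$, for large $k$,
$$\sigma_{m+1}(k)>k^{-1/16},\qquad\sum_{j>m}\log\sigma_j(k)\ge\frac{k^2}{4\pi^2}\bigl(\cA(\gamma)-o(1)\bigr).$$
\end{proposition}

\begin{proof}
Let $p_1,p_2$ be real orthonormal eigenvectors of $\cR^t\cR$, with eigenvalues $\rho_1^2,\rho_2^2\le1$. Let $g_{z,i}$ be $g_{\ii k}[y_0,\omega_0,I,p_i]$ divided by its norm. This norm depends only on $k$ and tends to $1$. Plancherel's formula in $y_0$ and rotation invariance in $\omega_0$ show that $\int_Z\sum_i|\la g,g_{z,i}\ra|^2dz=\|g\|^2/\kappa_k$, where $\kappa_k\sim k^2/(4\pi^2)$. Thus for trace class $X$
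\begin{equation}\label{eq:trace}
\tr X=\kappa_k\int_Z\sum_{i=1}^2\la Xg_{z,i},g_{z,i}\ra\,dz .
\end{equation}
For $|y_0|\ge R+1$, integration by parts in $\cE(s)g_{z,i}$ and \eqref{eq:miss} give $\|(S(s)-I)g_{z,i}\|\le Ck^{-5/2}|y_0|^{-6}$. These $z$ contribute $o(k^2)$ in all the formulas below, so we consider only $|y_0|\le R+1$.

(a) Fix $z$ and $a_0>a$. The function $S(s)g_0(s)-g_n(s)$ is holomorphic and uniformly bounded in the rectangle $-c_0<\re s<a_0$, $|\im s-k|<1$. By Lemma \ref{lem:beam} it tends to $0$ on the segment $\re s=0$. By the two constants theorem it tends to $0$ at $s=a+\ii k$. The Gaussians concentrate at $\omega_0$ and $\omega_n$, so
$$\|S(a+\ii k)g_{z,i}\|\longrightarrow e^{-a\tau(z)}\rho_i .$$
We may assume that $S$ is invertible. Formula \eqref{eq:trace} and Jensen's inequality give
$$\log|\det S|=\tfrac12\tr\log(S^*S)\le\kappa_k\int_Z\sum_i\log\|Sg_{z,i}\|\,dz .$$
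The integrand is bounded above. We conclude by Fatou's lemma and \eqref{eq:sant}.

(b) Fix a small $\ep>0$. Where $W\le\ep\log k$, we have $\rho_i\ge e^{-W}\ge2k^{-1/16}$, and Lemma \ref{lem:beam} gives $\|(S^*S-\rho_i^2)g_{z,i}\|\le Ck^{-1/4}$. Let $f$ be a function on $[0,1]$ with $f(1)=0$ and Lipschitz constant $O(k^{1/8})$. For these $z$ the spectral theorem gives
$$\la f(S^*S)g_{z,i},g_{z,i}\ra=f(\rho_i^2)+O(k^{-1/8}).$$
By Lemma \ref{lem:W}, the other $z$ contribute $o(m)\sup|f|$ to $\tr f(S^*S)$. For the first assertion take $0\le f\le1$, equal to $1$ on $[0,k^{-1/8}]$ and to $0$ on $[4k^{-1/8},1]$. For the second take $f(x)=\frac12\log\max\{x,k^{-1/8}\}$, and note that $\sum_{j>m}\log\sigma_j\ge\tr f(S^*S)$.
\end{proof}

\section{Lower bound for the scattering determinant}

We first show that one small perturbation removes all very small singular values at a given frequency.

\begin{proposition}\label{prop:lift}
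There is a constant $C_1$ with the following property. Let $\gamma\in\cG$, let $k\ge k(\cG)$ be regular, and suppose that $\log|\det S_\gamma|\ge-k^{10}$. Then there is a complex linear combination $w$ of the $\varphi_l$, $l\le k^{C_1}$, such that
$$\|w\|_\infty\le Ck^{-4},\qquad\|S_{\gamma+w}^{-1}\|\le k^{C_1}.$$
\end{proposition}

\begin{proof}
Fix a Morse function $h$ on $\Gamma$. Put $e_1=\nabla_\Gamma h$, $e_2=\nu\wedge e_1$ and $\kappa=|e_1|^2$. Consider the complex vector space of matrix fields
$$v=v_0I+v_1\kappa\,e_1\otimes e_1,\qquad\|v\|=\|v_0\|_{C^2}+\|v_1\|_{C^2}.$$
It contains $b\kappa\,e_i\otimes e_i$ for $i=1,2$ and $b\in C^2$, because $e_1\otimes e_1+e_2\otimes e_2=\kappa I$.

{\bf Step 1. A matrix perturbation.} Start from $\gamma$. As long as some $v$ with $\|v\|\le k^{-19}$ multiplies $|\det S|$ by more than $e$, add it to the coefficient. Since $|\det S|\le1$, this process stops after at most $k^{10}$ steps. We reach a coefficient $\gamma_1$ with $\|\gamma_1-\gamma\|\le k^{-9}$ and
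\begin{equation}\label{eq:stop}
|\det S_{\gamma_1+v}|\le e\,|\det S_{\gamma_1}|\ne0\qquad\text{for }\|v\|\le k^{-19}.
\end{equation}
Write $S=S_{\gamma_1}$, $\cJ=\cJ_{\gamma_1}$, $\cN=\|S^{-1}\|$ and $Y=\cJ S^{-1}\cJ^t$. We claim that $\cN\le k^C$. We may assume $\cN\ge2$.

Let $\|v\|\le1$. By \eqref{eq:pert} and Cauchy's inequality, the derivatives of $S_{\gamma_1+tv}$ at $t=0$ satisfy $S'=-\frac12\cJ^tv\cJ$ and $\|S''\|_{\tr}\le Ck^2$. By \eqref{eq:stop},
$$\partial_t^2\log\det S_{\gamma_1+tv}\big|_{t=0}=\tr(S^{-1}S'')-\tfrac14\tr(vYvY)=O(k^{38}).$$
Polarization gives
\begin{equation}\label{eq:quad}
|\tr(vYv'Y)|\le C(k^{38}+k^2\cN)\|v\|\|v'\| .
\end{equation}

We next estimate the kernel of $Y$. Put $D=(I-S^*S)^{1/2}$, so that $D^t=(I-SS^*)^{1/2}$. By \eqref{eq:J}, $\|\cJ g\|\ge c\|Dg\|$. Using this before and after a transposition, we get
$$\|Y\|\ge c^2\|DS^{-1}D^t\|=c^2(\cN-\cN^{-1}).$$
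The trace $J=\cJ g$ solves the elliptic system
$$\dive_\Gamma J=sE_{nor},\qquad\dive_\Gamma(\nu\wedge\gamma_1J)=-sH_{nor}.$$
So \eqref{eq:apriori} gives $\|\cJ\|_{L^2\to H^1}\le Ck$. Since $Y^t=Y$ and $\|\cJ\|_{HS}\le Ck$, the kernel of $Y$ satisfies
\begin{equation}\label{eq:ker}
\|Y\|_{L^2(\Gamma\times\Gamma)}\ge c\cN,\qquad\|Y\|_{H^1(\Gamma\times\Gamma)}\le Ck^2\cN .
\end{equation}

For $v=b\kappa\,e_i\otimes e_i$ and $v'=b'\kappa\,e_l\otimes e_l$, the symmetry of $Y$ gives
$$\tr(vYv'Y)=\iint b(x)b'(y)f_{il}(x,y),\qquad f_{il}=\kappa(x)\kappa(y)\bigl(e_i(x)\cdot Y(x,y)e_l(y)\bigr)^2 .$$
We have $\sum|f_{il}|=\kappa(x)^2\kappa(y)^2|Y|^2$. The set where $\kappa(x)$ or $\kappa(y)$ is below $k^{-9}$ has measure $O(k^{-9})$. Since $H^1(\Gamma\times\Gamma)\subset L^4$, this set contributes $O(k^{-1/2}\cN^2)$ to $\iint|Y|^2$. Therefore \eqref{eq:ker} shows that for some $i,l$
$$\|f_{il}\|_{L^1}\ge ck^{-36}\cN^2,\qquad\|f_{il}\|_{W^{1,1}}\le Ck^4\cN^2 .$$
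Apply the heat operator of $\Gamma$ at time $k^{-82}$ in both variables. This changes $f_{il}$ by $O(k^{-37}\cN^2)$ in $L^1$. So the result has modulus at least $ck^{-36}\cN^2$ at some point. Its value there is $\iint bb'f_{il}$, where $b$, $b'$ are heat kernels with $C^2$ norm at most $k^C$. Now \eqref{eq:quad} yields $\cN^2\le k^C(1+\cN)$, which proves the claim.

{\bf Step 2. A scalar perturbation.} We use the laminate construction of homogenization theory (see \cite{Ta}). Write $\gamma_1=(\gamma+v_0)I+v_1\kappa\,e_1\otimes e_1$ and $\alpha=\gamma+v_0+\kappa^2v_1/2$. The eigenvalues of $\gamma_1$ on $e_1$ and $e_2$ are $\alpha_+$ and $\alpha_-$, where $\alpha_\pm=\alpha\pm\kappa^2v_1/2$. Put
$$\tilde\gamma(x,\theta)=\alpha\bigl(1+k^{-4}\kappa e^{\ii\theta}\bigr)\Bigl(1+\frac{k^4\kappa v_1}{2\alpha}e^{-\ii\theta}\Bigr)=\gamma+O(k^{-4}).$$
The mean of $\tilde\gamma$ in $\theta$ is $\alpha_+$. Expanding in geometric series shows that the mean of $1/\tilde\gamma$ is $1/\alpha_-$.

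Let $(E,H)$ be the solution for $\gamma_1$ with incoming amplitude $g$, $\|g\|=1$. Define
$$b_1=\frac{\alpha_+-\tilde\gamma}{\kappa}\,(J\cdot e_1),\qquad b_2=\frac{\tilde\gamma-\alpha_-}{\kappa\tilde\gamma}\,(J\cdot e_2).$$
The two fractions are bounded in $C^2$, as their numerators contain the factor $\kappa$. They have mean zero in $\theta$. From $E_{tan}=-\gamma_1J$ we get
\begin{equation}\label{eq:lam}
E_{tan}+b_1e_1+\tilde\gamma\,(H+b_2e_1)\wedge\nu=0 .
\end{equation}
Let $B_i$ be the primitive of $b_i$ in $\theta$ with mean zero. Use normal coordinates $x=x'+t\nu(x')$ and a cutoff $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$. For large $\Lambda$ put
$$\psi_i=\Lambda^{-1}\chi(\Lambda t)B_i(x',\Lambda h(x')),\qquad u=(E+\nabla\psi_1,H+\nabla\psi_2),\qquad\gamma_\Lambda(x)=\tilde\gamma(x,\Lambda h(x)).$$
The amplitudes of $u$ are $(g,S_{\gamma_1}g)$. Since $\|J\|_{H^1}\le Ck$, the field $(s-\cM)u=s(\nabla\psi_1,\nabla\psi_2)$ has norm $O(k^2\Lambda^{-1/2})$. By \eqref{eq:lam}, $u$ satisfies the boundary condition with coefficient $\gamma_\Lambda$ up to $O(k/\Lambda)$ in $L^2(\Gamma)$. Hence \eqref{eq:approx} gives
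$$\|S_{\gamma_\Lambda}-S_{\gamma_1}\|\le Ck^2\Lambda^{-1/2}.$$
Let $w$ be the projection of $\gamma_\Lambda-\gamma$ on the span of $\varphi_1,\dots,\varphi_d$. We have $\|\gamma_\Lambda\|_{C^2}\le C\Lambda^2$ and $H^{3/2}(\Gamma)\subset L^\infty$, so $\|\gamma+w-\gamma_\Lambda\|_\infty\le C\Lambda^2d^{-1/4}$. Choose first $\Lambda$ and then $d$ to be large powers of $k$. By \eqref{eq:pert}, $\|S_{\gamma+w}-S_{\gamma_1}\|\le1/(2\cN)$, and the proposition follows.
\end{proof}

We now fix the sequence in Theorem \ref{thm:2}. Put $\ep_l=l^{-\beta(\log l)^{-1/3}}$ for $l\ge10$, and choose the first terms arbitrarily. This sequence decreases faster than any power of $l$. So all realizations of $\gamma$ lie in a bounded subset of $C^\infty(\Gamma)$.

We shall use the inequality of Brudnyi and Ganzburg \cite{BG}. If $\cQ\subset\R^d$ is a convex body, $\cQ'\subset\cQ$ has positive measure and $p$ is a polynomial of degree at most $n$, then
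\begin{equation}\label{eq:BG}
\sup_\cQ|p|\le\bigl(4d\,|\cQ|/|\cQ'|\bigr)^n\sup_{\cQ'}|p| .
\end{equation}
For complex $p$ this follows from the real case applied to $\re(e^{\ii\theta}p)$.

\begin{proposition}\label{prop:as}
Almost surely on the event $\{\gamma>0\}$,
\begin{equation}\label{eq:as}
\int_r^{4r}\Bigl(\frac{k^2}{4\pi^2}\cA(\gamma)-\log|\det S(\ii k)|\Bigr)_+dk=o(r^3).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\ep>0$, and let $\cG$ be the set of realizations with $\gamma\ge\ep$. Let $X_k$ be the event
$$\gamma\in\cG,\qquad-k^{10}\le\log|\det S(\ii k)|\le\frac{k^2}{4\pi^2}(\cA(\gamma)-\ep).$$
We claim that $X_k$ has probability at most $k^{-12}$ for large regular $k$.

Let $d$ be the integer part of $k^{C_1}$, and put $\varrho=k^{-\beta(k)^{-1/2}}$. For large $k$ we have $\varrho\le\ep_l$ for all $l\le d$. Moreover, $\varrho$ is smaller than any fixed power of $1/k$, and
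\begin{equation}\label{eq:budget}
m\log(1/\varrho)\le\beta(k)^{1/2}k^2=o(k^2).
\end{equation}
Fix the $t_l$ with $l>d$. Divide the range of $(t_1,\dots,t_d)$ into boxes with sides between $\varrho$ and $2\varrho$. It suffices to bound the relative measure of $X_k$ in each box $\cQ$ that meets it. Take a point $\gamma_*$ of $X_k$ in $\cQ$ as origin of the coordinates. For $t\in\C^d$ put
$$w_t=\sum_{l\le d}t_l\varphi_l,\qquad f(t)=e^{-L}\det S_{\gamma_*+w_t},\qquad L=\sum_{j>m}\log\sigma_j(S_{\gamma_*}).$$

Let $\|w_t\|_\infty\le k^{-3}$. By \eqref{eq:pert} and Lidskii's inequality, the squares of the singular values change by a total of $O(k^{-1})$ between $0$ and $t$. By Proposition \ref{prop:class}(b), the sum $\sum_{j>m}\log\sigma_j$ changes by at most $1$. Thus
$$e^{-1}\sigma_1(S_{\gamma_*+w_t})^m\le|f(t)|\le e .$$
By Cauchy's inequality, the homogeneous terms of the Taylor series of $f$ satisfy
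\begin{equation}\label{eq:hom}
|f_n(t)|\le e\,(k^3\|w_t\|_\infty)^n .
\end{equation}
Proposition \ref{prop:lift} provides $t^*$ with $\|w_{t^*}\|_\infty\le Ck^{-4}$ and $|f(t^*)|\ge k^{-Cm}$. Let $n_0$ be a sufficiently large fixed multiple of $m$. By \eqref{eq:hom} there is $n\le n_0$ with $|f_n(t^*)|\ge k^{-Cm}$.

Put $p=\sum_{j\le2n_0}f_j$. The coefficients of $f_n$ can be expressed by $n$-th differences with step $\varrho/(2n)$ at the center of $\cQ$. Since $|t^*_l|\le1$, this gives $|f_n(t^*)|\le(Cd/\varrho)^n\sup_\cQ|f_n|$. For $t\in\cQ$, the number $f_n(t)$ is a coefficient of the polynomial $\theta\mapsto p(\theta t)$, and $\theta t\in\cQ$ for $0\le\theta\le1$. So $\sup_\cQ|f_n|\le C^{n_0}\sup_\cQ|p|$. It follows that $\sup_\cQ|p|\ge k^{-Cm}\varrho^{n_0}$.

By \eqref{eq:BG}, with a larger $C$, we have $|p|\ge k^{-Cm}\varrho^{n_0}$ on $\cQ$ outside a set of relative measure $k^{-12}$. On $\cQ$, \eqref{eq:hom} gives $|f-p|\le(k^C\varrho)^{2n_0}$, which is negligible in comparison. By \eqref{eq:budget} and Proposition \ref{prop:class}(b), outside that set
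$$\log|\det S_\gamma|\ge L-o(k^2)\ge\frac{k^2}{4\pi^2}\bigl(\cA(\gamma_*)-o(1)\bigr).$$
As $\cA(\gamma)-\cA(\gamma_*)=o(1)$ on $\cQ$, the claim is proved.

By Fubini's theorem, $\int^\infty k^{10}\mathbf 1_{X_k}\,dk<\infty$ almost surely, simultaneously for all rational $\ep>0$. Fix such a realization $\gamma>0$, and a rational $\ep<\min\gamma$. By \eqref{eq:bla}, the $k\in[r,4r]$ with $\log|\det S(\ii k)|<-k^{10}$ have measure $O(r^{-7})$. So the integrand in \eqref{eq:as} is at most $\ep k^2$ outside a set of measure $O(r^{-7})$.

By the Riesz decomposition, the $L^2$ norm of a subharmonic function on the middle half of a diameter of a unit disc is bounded by a constant times its $L^1$ norm in the disc. Hence \eqref{eq:detS} and \eqref{eq:L1} show that $\log|\det S(\ii k)|$ has norm $O(r^4\log r)$ in $L^2(r,4r)$. The exceptional set therefore contributes $O(r^{1/2}\log r)$. We let $\ep\to0$.
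\end{proof}

\section{Counting the eigenvalues}

Take $\psi\in C_0^\infty(1,4)$ and $\chi\in C_0^\infty(-1,1)$ with values in $[0,1]$, and with $\chi=1$ near $0$. Put $\Psi(s)=\chi(\re s)\psi(\im s)$, $I_\psi=\int\psi(t)t^2dt$ and
$$M_\pm(a)=\int\psi(k/r)\log|D_\pm(a+\ii k)|\,dk,\qquad M(a)=\int\psi(k/r)\log|\det S(a+\ii k)|\,dk .$$
Let $|a|<a_0$. By \eqref{eq:detS},
\begin{equation}\label{eq:M}
M(a)=M_-(-a)-M_+(a)+O(1).
\end{equation}
We pair the measure $\Delta\log|D_\pm|$ with the function $\Psi(s/r)[(\re s-a)_+-(\re s)_+]$, which has compact support in $r\cD-a_0$. The Laplacian of this function is $\psi(\im s/r)(\delta_{\re s=a}-\delta_{\re s=0})$ plus a function bounded by $Cr^{-2}$. With \eqref{eq:L1} we obtain
\begin{equation}\label{eq:lit}
M_\pm(a)-M_\pm(0)=2\pi\sum_{D_\pm(s)=0}\Psi(s/r)\bigl[(\re s-a)_+-(\re s)_+\bigr]+O(r^2\log r).
\end{equation}
Let $n_K=\sum\psi(k_j/r)$. By \eqref{eq:cav}, $n_K=\pi^{-2}|K|I_\psi r^3+o(r^3)$. So Proposition \ref{prop:class}(a) gives, for fixed $a>-c_0$,
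\begin{equation}\label{eq:Mup}
M(a)-2\pi a\,n_K\le\frac{I_\psi r^3}{4\pi^2}\bigl(\cA(\gamma)+2a|\cT|\bigr)+o(r^3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The second assertion is contained in \eqref{eq:bla}. Let $0<a<a_0$. Since $D_+$ has no zeros with $\re s>0$, \eqref{eq:lit} gives $M_+(a)-M_+(0)=o(r^3)$. In the sum for $M_-(-a)-M_-(0)$ all terms are non-negative, and the bracket equals $a$ for the zeros with $\re s\ge0$. By Lemmas \ref{lem:zeros} and \ref{lem:cav} and by \eqref{eq:M},
$$2\pi a\Bigl(\sum_j\Psi(-\lambda_j/r)+n_K\Bigr)\le M(a)-M(0)+o(r^3).$$
By \eqref{eq:bla}, $-M(0)\le Cr^3$ with $C$ independent of $a$. We insert \eqref{eq:Mup}, divide by $2\pi ar^3$ and let $r\to\infty$. Since $a_0$ is arbitrary, we may then let $a\to\infty$. This yields
\begin{equation}\label{eq:cup}
\sum_j\Psi(-\lambda_j/r)\le\frac{|\cT|}{4\pi^3}I_\psi r^3+o(r^3).
\end{equation}

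By \eqref{eq:bla}, only $O(r^{5/2})$ eigenvalues satisfy $|\lambda_j|\le5r$ and $|\re\lambda_j|\ge\sqrt r$. The spectrum is symmetric with respect to the real axis. Letting $\psi$ approximate the indicator function of $[2,3]$ from above, we get
\begin{equation}\label{eq:shell}
N(3r)-N(2r)\le\frac{|\cT|}{6\pi^3}\bigl((3r)^3-(2r)^3\bigr)+o(r^3).
\end{equation}
Summation over a geometric sequence of radii completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:as} it suffices to consider a positive $\gamma$ satisfying \eqref{eq:as}, which is a Borel condition on $\gamma$. Then
$$M(0)\ge\frac{I_\psi r^3}{4\pi^2}\cA(\gamma)-o(r^3).$$
Take $a=c_0/2$. Lemmas \ref{lem:zeros} and \ref{lem:cav} identify all zeros contributing to $M_-(0)-M_-(a)$ and to $M_+(-a)-M_+(0)$. Thus \eqref{eq:M} and \eqref{eq:lit} give
$$M(0)-M(-a)=2\pi\sum_j\Psi(-\lambda_j/r)\min\{|\re\lambda_j|,a\}+2\pi a\,n_K+o(r^3).$$
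We use \eqref{eq:Mup} at $-a$. The terms $\cA(\gamma)$ cancel, and
$$\sum_j\Psi(-\lambda_j/r)\min\Bigl\{\frac{|\re\lambda_j|}{a},1\Bigr\}\ge\frac{|\cT|}{4\pi^3}I_\psi r^3-o(r^3).$$
Comparison with \eqref{eq:cup} shows that equality holds there, and that the eigenvalues with $|\re\lambda_j|<a/2$ contribute $o(r^3)$. Approximating the indicator function of $[2,3]$ from both sides gives equality in \eqref{eq:shell}. Summing as before, we obtain \eqref{eq:weyl} and the last assertion, with $c=c_0/4$.
\end{proof}

\section{Appendix}

We give an explicit obstacle with $|\cT|>0$, a spherical cavity with an opening. Let $O\subset\Sp$ be the cap of angular radius $\alpha<\pi/2$ around $(0,0,1)$. Let $K$ be a smooth connected obstacle that is disjoint from the open unit ball and whose boundary contains $\Sp\setminus O$.

\begin{proposition}
For this obstacle and almost every positive $\gamma\in C^\infty(\Gamma)$, the number of non-real eigenvalues of $G_b$ with $|\lambda_j|\le r$ is at least
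$$\Bigl(\frac{8}{9\pi}(1-\sin\alpha)-o(1)\Bigr)r^3 .$$
\end{proposition}

\begin{proof}
Consider a ray issued from $(x,\omega)$ with $|x|<1$. As long as it is reflected by $\Sp$, it remains in the plane through $0$ with unit normal $n=x\wedge\omega/|x\wedge\omega|$. If $|n_3|>\sin\alpha$, this plane misses $O$ and the ray is trapped. By rotation invariance $n$ is uniformly distributed on $\Sp$. Hence
$$|\cT|\ge4\pi\cdot\frac{4\pi}{3}\,(1-\sin\alpha).$$
We apply \eqref{eq:weyl}. The real eigenvalues are negligible, since the second bound in \eqref{eq:upper}, applied on dyadic intervals, shows that their number is $O(r^2)$.
\end{proof}

\begin{remark}
Randomness enters only through \eqref{eq:as}. When $|\cT|>0$, our argument does not decide whether \eqref{eq:weyl} holds for every $\gamma$, or for a prescribed constant $\gamma$. When $|\cT|=0$, it gives $N(r)=o(r^3)$ for every $\gamma$, but not the exact order of growth.
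\end{remark}

\end{document}
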